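\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\Chi{\mathcal X}
\def\RR{{\mathbb R}}
\def\Vol{\mathrm{Vol}}
\def\E{\mathcal{E}}
\def\Q{\mathcal{Q}}

\begin{document}

\title[A short proof of stability for the Coulomb energy]
{A short proof of stability\\ for the Coulomb energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burchard and Chambers proved that the Coulomb deficit of a set in
$\RR^3$ controls the square of its asymmetry. We deduce this from the
Riesz-Sobolev inequality, with the constant $5/144$, by projecting
onto a suitably centered ball.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

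A set $A\subset\RR^3$ that carries charge of unit density has
{\em Coulomb energy}
$$
\E(A)=\int_A\int_A |x-y|^{-1}\,dxdy\,.
$$
By the Riesz-Sobolev inequality, this is at most the energy of the
centered ball $A^*$ of equal volume. How much energy is lost when $A$
is not a ball? The following answer is due to Burchard and
Chambers~\cite[Theorem~1]{BC}, who stated it with an unspecified
positive constant.

\begin{theorem}\label{thm:3}
Every measurable set $A\subset\RR^3$ of finite positive volume satisfies
\begin{equation}\label{eq:3}
\frac{\E(A^*)-\E(A)}{\E(A^*)}\ge \frac{5}{144}
\left(\inf_\tau
\frac{\Vol\bigl((\tau A)\bigtriangleup A^*\bigr)}{2\Vol(A)}\right)^2,
\end{equation}
where the infimum is taken over all translations.
\end{theorem}

The exponent cannot be lowered~\cite{BC}. The constant cannot be raised
above $1$, as one sees by scattering $A$ into many small, distant pieces.

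Several proofs are known. The original one makes $A$ symmetric, by means
of reflection positivity and a lemma of Fusco, Maggi, and
Pratelli~\cite{FMP}, then makes it bounded, and finally estimates its
potential. Fusco and Pratelli~\cite{FP} and Burchard and
Chambers~\cite{BC2} treated a range of Riesz kernels in dimension
$n\ge2$ by reducing to nearly spherical sets and analyzing the second
variation. Frank and Lieb~\cite{FL} obtained all Riesz kernels from
Christ's sharpened Riesz-Sobolev inequality~\cite{Christ}.

The simplest proof that we know of, and the closest to ours, is that of
Yan and Yao~\cite[Theorem~1.1]{YY}, which also covers non-uniform
densities. They observed that the Coulomb kernel remains decreasing when
a small multiple of a truncated quadratic $\min\{|x-y|,2R\}^2$ is added
to it. It is therefore enough to prove stability for that kernel. On
sets of diameter at most $2R$ the truncation is invisible, and one only
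has to estimate a second moment. The remaining work in their proof is
caused by sets that are spread out. They distinguish two cases,
according to whether some ball of a prescribed radius holds nine tenths
of the mass. If none does, they estimate the energy directly. If one
does, they move the distant mass inwards to build a bounded competitor,
whose energy and asymmetry must then be compared with those of the
original set.

We borrow the kernel of Yan and Yao, and replace the case distinction,
the competitor, and the comparisons by one pointwise inequality: the
nearest-point projection $P$ onto a ball of radius $R$ satisfies
\begin{equation}\label{eq:P}
|P(x)-P(y)|\le \min\{|x-y|,2R\}\,.
\end{equation}
If the ball is placed so that $P$ has mean zero on $A$, then squaring
and integrating Eq.~\eqref{eq:P} bounds the truncated interaction from
below by a truncated second moment, which in turn controls the
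asymmetry. The set is only scaled and translated, and it need not be
bounded or close to a ball. This way of centering a radial vector field
goes back to Weinberger's work on Neumann eigenvalues~\cite{W}; Brasco
and Pratelli used it to prove stability of his inequality~\cite{BP}.

Near the end of the paper, we apply the same estimate to a conjecture of
Guo~\cite[Eq.~(3)]{BC}, which asks whether the deficit of a density
controls the Coulomb energy of its difference from a translate of its
rearrangement. Yan and Yao disproved this for general densities, and
proved it with a constant that depends, among other things, on the
radius of the support~\cite[Theorems~1.3 and~1.4]{YY}. For sets, a
universal constant turns out to suffice.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation, and other Riesz kernels}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All sets are measurable. We write $B$ for the centered open unit ball in
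$\RR^n$ and $\omega_n$ for its volume. For $A\subset\RR^n$ of finite
positive volume, $A^*$ is the centered ball with $\Vol(A^*)=\Vol(A)$,
its radius is $R_A$, and
$$
\alpha(A)=\inf_\tau
\frac{\Vol\bigl((\tau A)\bigtriangleup A^*\bigr)}{2\Vol(A)}
$$
is the {\em Fraenkel asymmetry}. For $0<\lambda<n$, let
$$
\E_\lambda(A)=\int_A\int_A|x-y|^{-\lambda}\,dxdy\,.
$$
This is finite, invariant under translations, and homogeneous of degree
$2n-\lambda$ under dilations. In the Coulomb case $n=3$, $\lambda=1$ we
omit the subscript. In that case the potential of $B$ is given by
Newton's formula
\begin{equation}\label{eq:Phi}
\Phi(x)=\int_B\frac{dy}{|x-y|}=\omega_3\cdot
\begin{cases}
\frac12(3-|x|^2)\,, & |x|\le1\,,\\[0.1cm]
|x|^{-1}\,, & |x|\ge 1\,,
\end{cases}
\end{equation}
and hence $\E(B)=\int_B\Phi=\frac65\,\omega_3^2$.

The one substantial result that we quote is the classical
{\em Riesz-Sobolev inequality}~\cite[Theorem~3.7]{LL}, in the following
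form. If $k:(0,\infty)\to[0,\infty)$ is non-increasing and vanishes at
infinity, then
\begin{equation}\label{eq:Riesz}
\int_A\int_A k(|x-y|)\,dxdy\le\int_{A^*}\int_{A^*}k(|x-y|)\,dxdy
\end{equation}
for every $A\subset\RR^n$ of finite volume. Its equality cases are not
needed.

Nothing in the argument is special to three dimensions. It also gives an
explicit form of the stability inequality for Riesz energies of sets
from~\cite{FL,FP,BC2,YY}.

\begin{theorem}\label{thm:n}
Let $n\ge1$ and $0<\lambda<n$. Every $A\subset\RR^n$ of finite positive
volume satisfies
$$
\E_\lambda(A^*)-\E_\lambda(A)\ge
\frac{2\lambda}{n}\,2^{-(\lambda+2)(1+\frac1n)}\,
\omega_n^2R_A^{2n-\lambda}\,\alpha(A)^2\,.
$$
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary estimates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $A\subset\RR^n$ has volume $\omega_n$, so that $A^*=B$.
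Fix $R=2^{1/n}$, and let
$$
P(x)=\begin{cases} x\,, & |x|\le R\,,\\ Rx/|x|\,, & |x|\ge R\,.\end{cases}
$$
Eq.~\eqref{eq:P} holds because $|P|\le R$, and because $P$, being the
nearest-point projection onto a closed convex set, does not increase
distances. Define
$$
\Q(A)=\int_A\int_A\min\{|x-y|,2R\}^2\,dxdy\,,\qquad
M(A)=\int_A|P(x)|^2\,dx\,.
$$

The first lemma is the comparison with annuli
from~\cite[Lemma~1]{BC} and~\cite[Lemma~3.1]{YY}. The radius $R$ was
chosen so that the truncation does not interfere with it.

\begin{lemma}\label{lem:moment}
$M(A)-M(B)\ge\frac2n\,\omega_n\,\alpha(A)^2$.
\end{lemma}

\begin{proof}
The sets $A\setminus B$ and $B\setminus A$ have the same volume
$a\omega_n$, where $\alpha(A)\le a\le1$. Since $|P|^2$ is radially
non-decreasing, its integral over $A\setminus B$ is at least its
integral over $\{1<|x|^n<1+a\}$, and its integral over $B\setminus A$ is
at most its integral over $\{1-a<|x|^n<1\}$. On both annuli $P(x)=x$,
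because $1+a\le R^n$. Therefore
\begin{align*}
M(A)-M(B)
&\ge\omega_n\int_0^a\bigl((1+s)^{\frac2n}-(1-s)^{\frac2n}\bigr)\,ds\\
&=\frac2n\,\omega_n\int_0^a\int_{-s}^s(1+t)^{\frac2n-1}\,dtds\,.
\end{align*}
The last integrand is convex in $t$, so the inner integral is at
least~$2s$.
\end{proof}

Next, we choose the position of $A$. The following lemma is a case of
Weinberger's centering~\cite{W}. We prove it by minimizing Huber's loss
function~\cite{Huber}; see~\cite{Laugesen} for this variational approach
to centering.

\begin{lemma}\label{lem:center}
There is a translation $\tau$ with $\int_{\tau A}P(x)\,dx=0$.
\end{lemma}

\begin{proof}
The function $h(x)=\int_0^{|x|}\min\{r,R\}\,dr$ has gradient $P$. Set
$$
F(z)=\int_A\bigl(h(x+z)-h(x)\bigr)\,dx\,,\qquad z\in\RR^n\,.
$$
The integrand is bounded in absolute value by $R|z|$, and for each $x$
it is asymptotic to $R|z|$ as $|z|\to\infty$. By dominated convergence,
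$F$ is differentiable with $\nabla F(z)=\int_AP(x+z)\,dx$, and
$F(z)/|z|\to R\omega_n>0$ as $|z|\to\infty$. Thus $F$ attains a minimum,
where its gradient vanishes.
\end{proof}

We come to the key step.

\begin{lemma}\label{lem:key}
If $\int_AP(x)\,dx=0$, then
$$
\Q(A)-\Q(B)\ge2\omega_n\bigl(M(A)-M(B)\bigr)\,.
$$
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:P},
$$
\Q(A)\ge\int_A\int_A|P(x)-P(y)|^2\,dxdy
=2\omega_nM(A)-2\,\Bigl|\int_AP(x)\,dx\Bigr|^2\,,
$$
and the last term vanishes. For $x,y\in B$, both sides of
Eq.~\eqref{eq:P} equal $|x-y|$, so the same computation gives
$\Q(B)=2\omega_nM(B)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Both sides of Eq.~\eqref{eq:3} are invariant under dilations and
translations. We may thus take $A^*=B$ and, by Lemma~\ref{lem:center},
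$\int_AP=0$. Following~\cite{YY}, consider the kernel
$$
k(r)=\frac1r+\frac1{32}\bigl(\min\{r,2R\}^2-4R^2\bigr)\,.
$$
It is continuous, and equals $1/r$ for $r\ge2R$. For $r<2R$ we have
$k'(r)=-r^{-2}+r/16<0$, since $(2R)^3=16$. Hence Eq.~\eqref{eq:Riesz}
applies. The constant term contributes equally to both sides, and we are
left with
$$
\E(A)+\frac1{32}\Q(A)\le\E(B)+\frac1{32}\Q(B)\,.
$$
By Lemmas~\ref{lem:key} and~\ref{lem:moment},
\begin{equation}\label{eq:chain}
\E(B)-\E(A)\ge\frac{\omega_3}{16}\bigl(M(A)-M(B)\bigr)
\ge\frac{\omega_3^2}{24}\,\alpha(A)^2\,.
\end{equation}
Division by $\E(B)=\frac65\,\omega_3^2$ completes the proof.
\end{proof}

The first inequality in Eq.~\eqref{eq:chain} also yields Guo's
inequality for sets. To state it, write $\Chi_A$ for the characteristic
function of $A$, and $\E(f)=\iint f(x)f(y)|x-y|^{-1}\,dxdy$ for
$f\in L^1\cap L^\infty$.

\begin{corollary}
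Every $A\subset\RR^3$ of finite positive volume satisfies
$$
\E(A^*)-\E(A)\ge\frac1{63}\,\inf_\tau\E(\Chi_{\tau A}-\Chi_{A^*})\,.
$$
\end{corollary}

\begin{proof}
Normalize $A$ as before, and put $D=\E(B)-\E(A)$. The functions
$\Phi-\omega_3$ and $1-|P|^2$ are both positive on $B$ and non-positive
elsewhere. By Eq.~\eqref{eq:Phi} and $R^2>\frac32$, they satisfy
$|\Phi-\omega_3|\le2\omega_3\bigl|1-|P|^2\bigr|$. Expanding the quadratic
form and using $\Vol(A)=\Vol(B)$, we obtain
\begin{align*}
\E(\Chi_A-\Chi_B)+D
&=2\int(\Chi_B-\Chi_A)\,\Phi\,dx
=2\int_{A\bigtriangleup B}|\Phi-\omega_3|\,dx\\
&\le4\omega_3\int_{A\bigtriangleup B}\bigl|1-|P|^2\bigr|\,dx
=4\omega_3\bigl(M(A)-M(B)\bigr)\,.
\end{align*}
By Eq.~\eqref{eq:chain}, this is at most $64D$.
\end{proof}

For the other Riesz energies, only the coefficient in the kernel changes.

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Again take $A^*=B$ and $\int_AP=0$. Set
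$$
k(r)=r^{-\lambda}+\kappa\bigl(\min\{r,2R\}^2-4R^2\bigr)\,,
\qquad \kappa=\frac\lambda2\,(2R)^{-\lambda-2}\,.
$$
Then $k(r)=r^{-\lambda}$ for $r\ge2R$, and
$k'(r)=\lambda r\bigl((2R)^{-\lambda-2}-r^{-\lambda-2}\bigr)<0$ for
$r<2R$. Eq.~\eqref{eq:Riesz} and Lemmas~\ref{lem:key}
and~\ref{lem:moment} give
$$
\E_\lambda(B)-\E_\lambda(A)\ge\kappa\bigl(\Q(A)-\Q(B)\bigr)
\ge\frac{4\kappa}{n}\,\omega_n^2\,\alpha(A)^2\,.
$$
Since $2R=2^{1+1/n}$, this is the stated bound.
\end{proof}

\end{document}
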